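\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Spa}{\mathrm{Spa}}
\newcommand{\Spd}{\mathrm{Spd}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Gal}{Gal}

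\begin{document}

\title{Absolute diamonds and the trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a separated $v$-sheaf over $\Spd(\F_q)$ which is representable in locally spatial diamonds is itself a diamond away from its points over discrete fields. We deduce a Grothendieck--Lefschetz trace formula for such $v$-sheaves. A universally locally acyclic $\ell$-adic complex defines a distribution on the locally profinite set of $\Spd(\F_q)$-points, and in the quasi-compact case its total mass is the trace of Frobenius on compactly supported cohomology. At points which are attracting for Frobenius the local term is the trace on the stalk. A Banach--Colmez space shows that this fails in general.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\F_q$ of characteristic $p$, an algebraic closure $k$ of it, and a prime $\ell\neq p$. We work with small $v$-sheaves on the category $\Perf_{\F_q}$ of perfectoid spaces over $\F_q$. A discrete perfect $\F_q$-algebra $R$ defines the $v$-sheaf
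\[
\Spd(R)\colon S\mapsto \mathrm{Hom}_{\F_q}(R,\calO^+(S)).
\]
The final object $\Spd(\F_q)$ is not a diamond, and many moduli spaces attached to the Fargues--Fontaine curve are known to be diamonds only after base change to a perfectoid space. Borrowing a term from \cite{Far20}, we call a $v$-sheaf $Y$ an \emph{absolute diamond} if $Y\to\Spd(\F_q)$ is separated and representable in locally spatial diamonds. Examples are the $v$-sheaves of algebraic varieties, $\Spd(\Z_p)$, the absolute Banach--Colmez spaces, and the spaces $\Div^d$ of divisors on the curve.

Ansch\"utz proved that for a discrete algebraically closed field $\kappa$ the $\Spd(\kappa)$-points of $\Bun_G$ are the $G$-isocrystals, and that quasi-pro-\'etale $v$-sheaves over $\Spd(\kappa)$ come from schemes, cf.\ \cite[Theorem 5.3, Proposition 2.1]{Ans}. For bundles and finite \'etale covers, such statements are now known over all perfect rings, cf.\ \cite{PR,GIZ,Gut,Kim}. Points over finite fields are of particular interest, because Fargues proposed to view characters of $p$-adic groups as Frobenius trace functions on $\Bun_G$, cf.\ \cite{Far16}. This raises two questions about an arbitrary absolute diamond. What do its points over discrete fields say about its geometry? And do its points over $\F_q$ compute the trace of Frobenius on its cohomology?

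Our first result says that these points are the only obstruction to being a diamond. Call a point of $|Y|$ \emph{discrete} if its rank one generization factors over $\Spd(\kappa)\to Y$ for some discrete perfect field $\kappa$.

\begin{theorem}[cf.\ Theorem \ref{thm-structure}]\label{intro-structure}
Let $Y$ be an absolute diamond. The discrete points form a closed subset of $|Y|$. Its complement $Y^\an$ is a diamond, and has a separated \'etale cover by spatial diamonds. The $v$-sheaf $Y$ is a diamond if and only if $Y(\Spd(\kappa))=\emptyset$ for all discrete perfect fields $\kappa$.
\end{theorem}

Results of this kind were so far proved one moduli problem at a time, together with finer information such as spatiality: for $\Div^d$ and punctured Banach--Colmez spaces in \cite{Far20} and \cite[Proposition II.3.7]{FS}, for the punctured charts of $\Bun_G$ in \cite[Proposition V.3.6]{FS}, and for integral moduli of shtukas in \cite{Gle}.

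For the second question we need some notation. Set $K:=\F_q((t^{1/p^\infty}))$, $Y_K:=Y\times\Spd(K)$ and $Y(\F_q):=Y(\Spd(\F_q))$. Let $\varphi$ be the $q$-Frobenius of $Y$, acting on $Y_K$ through the first factor, and let $F\in\Gal(k/\F_q)$ be the geometric Frobenius.

\begin{definition}\label{def-dynamics}
We call $Y$ \emph{expanding} if there is a quasi-compact open $U\subseteq Y_K$ such that each quasi-compact open $V\subseteq Y_K$ satisfies $\varphi^{-n}(V)\subseteq U$ for $n\gg0$. We call $y\in Y(\F_q)$ \emph{attracting} (resp.\ \emph{repelling}) if it has a quasi-compact open neighborhood $U\subseteq Y_K$ such that each neighborhood of $y$ contains $\varphi^n(U)$ (resp.\ $\varphi^{-n}(U)$) for $n\gg0$. The image of $U$ in $Y$ is then the \emph{basin} of $y$.
\end{definition}

If $Y\to\Spd(\F_q)$ is quasi-compact, for example proper, then $Y$ is expanding.

\begin{theorem}[cf.\ Theorem \ref{thm-trace}, Proposition \ref{prop-local}]\label{intro-trace}
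Let $Y$ be an absolute diamond which is compactifiable and locally of finite $\mathrm{dim.trg}$ over $\Spd(\F_q)$. Let $A$ be a universally locally acyclic $\ell$-adic complex on $Y$. Then $Y(\F_q)$ is locally profinite and carries a canonical $\Z_\ell$-valued distribution $\tr_A$ with the following properties.
\begin{enumerate}
\item It is compatible with restriction to open subsheaves and with proper pushforward.
\item If $Y$ is expanding, then $Y(\F_q)$ is compact and
\[
\Tr\big(F\mid R\Gamma_c(Y_k,A)\big)=\tr_A\big(Y(\F_q)\big).
\]
\item If $Y$ is expanding and $y$ is attracting, then $\tr_A(\{y\})=\Tr(F\mid A_y)$.
\item If $y$ is repelling with basin $W$, then $\tr_A(\{y\})=\Tr(F\mid R\Gamma_c(W_k,A))$.
\end{enumerate}
\end{theorem}

Here a distribution is a finitely additive function on compact open subsets. The rational points of an algebraic variety are attracting, so in that case the theorem has the form of Grothendieck's formula, which we use for open subsets of $\A^1$. Two new phenomena appear for absolute diamonds. First, Frobenius can be repelling: the space $\BC(\calO(-1)[1])$ has a single rational point, and its mass is $q$. Second, the fixed locus of $\varphi$ can be much larger than $Y(\F_q)$: on $\Div^1$ the Frobenius is the identity, but there is no rational point. For this reason the Lefschetz--Verdier formula of \cite{HKW}, which localizes the trace to the fixed locus, does not by itself give the theorem. Trace formulas for endomorphisms of rigid spaces, under conditions at the boundary, go back to \cite{Fuj,Mie}. We treat $v$-sheaves only, and not stacks such as $\Bun_G$ itself.

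Both proofs study the projection $Y_K\to Y$, whose fibers are punctured discs. At a discrete point we use the rescaling $t\mapsto t^p$, an idea taken from \cite{Ans} and \cite{Kim}. At the other points we construct a slice, by perturbing an equation with very high $p$-power roots of $t$. For the trace formula we regard the rescaling of $t$ as a flow. The local term is the trace on the cohomology of a neighborhood relative to its exit set, as in Conley's index theory \cite{Con}. That half-open annuli contribute nothing is familiar from \cite{HL} and \cite[Section IV.5]{FS}.

The paper is organized as follows. In Section \ref{sec-points} we classify the points of an absolute diamond, and in Section \ref{sec-analytic} we prove Theorem \ref{intro-structure}. In Section \ref{sec-exit} we show that $Y^\an$ does not contribute to the trace. In Section \ref{sec-trace} we treat the discrete points and prove Theorem \ref{intro-trace}. Section \ref{sec-examples} contains examples.

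\section{Points of absolute diamonds}\label{sec-points}

Let $Y$ be an absolute diamond and set $Z:=Y_K$. This is a quasi-separated, locally spatial diamond. In this section we show that a point of $Y$ is either discrete or in the image of a quasi-pro-\'etale map from a perfectoid space.

The letters $C,L,\Omega$ denote complete algebraically closed non-archimedean fields. We write $\Spa(C):=\Spa(C,\calO_C)$, and $\m_C$, $\widetilde C$ for the maximal ideal and the residue field of $\calO_C$. For a geometric point $x\colon\Spa(C,C^+)\to Y$ let
\[
f_x\colon D_x:=\Spa(C,C^+)\times\Spd(K)\to Z
\]
be its base change. The space $D_x$ is the perfectoid punctured open unit disc with coordinate $t$. In particular $Z\to Y$ is universally open. Each point of $|Z|$ is represented by a pair $(x,c)$ with $c\in C$ a pseudo-uniformizer. We use three standard facts.

(a) A geometric point $\Spa(C,C^+)\to Z$ over $z\in|Z|$ factors over a quasi-pro-\'etale map $\Spa(L,L\cap C^+)\to Z$ for a unique $L\subseteq C$, its \emph{field of definition}. The source of this map is the limit of the quasi-compact separated \'etale neighborhoods. Its image $Z_z$ is the limit of the quasi-compact open neighborhoods. If $z$ has rank one, then $Z_z=\Spa(L)/\underline G$ for a profinite group $G$ acting faithfully and continuously, cf.\ \cite[Propositions 11.24, 21.9]{Sch}.

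(b) In a cofiltered limit of spatial diamonds, quasi-compact separated \'etale maps and their morphisms descend to a finite stage, cf.\ \cite[Proposition 11.23]{Sch}. Write $\calO/t^m$ for the $v$-sheaf $\calO/t^m\calO^+$. Two sections of it agree on a retrocompact open, so equalities descend to a finite stage as well. A function on $\Spa(L,L\cap C^+)$ (resp.\ $Z_z$) extends modulo $t^m$ to an \'etale (resp.\ open) neighborhood. To see this, approximate it on a strictly totally disconnected cover and spread out the equality of the two pullbacks.

(c) On an affinoid perfectoid space over $K$, a section of $\calO/t^m$ is represented modulo $t^{m'}$ by a function, for each $m'<m$. Indeed, $H^1_v(\calO^+)$ is almost zero by \cite[Proposition 8.8]{Sch}.

\begin{lemma}\label{lem-valuation}
Let $\kappa\subseteq C$ be an algebraically closed, trivially valued subfield. Let $\Omega$ be the completed algebraic closure of $C(t)$ for a Gauss norm with $0<|t|<1$. If $\kappa(t)\subseteq L\subseteq\Omega$ has residue field $\kappa$ and value group $|t|^\Q$, then the algebraic closure $M$ of $\kappa(t)$ is dense in $L$.
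\end{lemma}
\begin{proof}
As $\kappa$ is trivially valued, each finite-dimensional $\kappa$-subspace of $C$ has an orthogonal basis $c_1,\ldots,c_n$. Each element of $L^\times$ lies in $\lambda t^\alpha(1+\m_L)$ for some $\lambda\in\kappa^\times$ and $\alpha\in\Q$. The definition of the Gauss norm therefore gives
\[
\Big|\sum c_il_i\Big|=\max|c_i||l_i|\qquad\text{for all } l_i\in L.
\]
Hence each isometric $\kappa$-automorphism of a subfield $H\subseteq L$ extends to an isometric $C$-automorphism of the compositum $CH$.

Assume that $a\in L$ has distance $d>0$ from $M$. For $b\in M$ with $|b|<d$ we have $|a+b-m|=|a-m|$ for all $m\in M$. Thus $a\mapsto a+b$ is an isometric $M$-automorphism of $M(a)$. It extends to $CM(a)$, and then to an isometric automorphism of $\Omega$ over $C(t)$. The orbit of $a$ under such automorphisms is totally bounded, because the elements algebraic over $C(t)$ are dense in $\Omega$. But the ball $\{b\in M\mid |b|<d\}$ is not totally bounded, a contradiction.
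\end{proof}

\begin{proposition}\label{prop-discrete}
Let $x\colon\Spa(C)\to Y$ be such that $|f_x|$ is constant, with value $z$. Then there is a perfect, trivially valued subfield $\kappa\subseteq C$ such that $x$ factors over an injection $\Spd(\kappa)\to Y$, and $Z_z=\Spd(\kappa)\times\Spd(K)$.
\end{proposition}
\begin{proof}
Write $Z_z=\Spa(L)/\underline G$, and normalize the valuation $v$ of $L$ by $v(t)=1$. The map $D_x\to Z_z$ is a $v$-cover. Let $\theta$ be the automorphism $t\mapsto t^p$ of $\Spd(K)$. It acts compatibly on $D_x$ and $Z$, and so it preserves $Z_z$. We lift it to an automorphism $\theta^*$ of $L$. This lift normalizes $G$ and satisfies $v(\theta^*a)=p\,v(a)$.

Let $a\in L^\times$ have $G$-invariant class modulo $1+\m_L$, and set $\alpha:=v(a)$. By compactness of $G$, the element $a$ defines a section of $\calO/t^m$ on $Z_z$ for some $m>\alpha$. By (c), on a closed annulus of positive width in $D_x$ it is represented by a function $g$, with $|g|=|t|^\alpha$ at all rank one points. So $g$ is a unit, and hence $g=\lambda t^\beta(1+h)$ with $\lambda\in C^\times$, $\beta\in\Z[1/p]$ and $h$ topologically nilpotent. This forces $\alpha=\beta$. If $\alpha=0$, then $a$ pulls back to a constant section of $\calO/\calO^{\circ\circ}$ on $D_x$, and thus $\theta^*a\equiv a$ modulo $\m_L$.

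The $G$-orbits on $L^\times/(1+\m_L)$ are finite. We conclude that $v(L^\times)=\Q$, that $\widetilde L$ is algebraic over $\kappa:=\widetilde L^G$, and that $\theta^*$ is trivial on $\kappa$. If $a\in\calO_L$ lifts an element of $\kappa$, then $\lim_n(\theta^*)^na$ exists and is independent of the lift. It is $G$-invariant because $\theta^*$ normalizes $G$. We obtain an embedding $\kappa\to L^G=\calO(Z_z)$ with $\theta$-invariant image. A convergent series $\sum c_\beta t^\beta$ with $c_{p\beta}=c_\beta$ is constant. Hence pullback to $D_x$ embeds $\kappa$ into $C$.

Now lift a Gauss point of $D_x$ to $\Spa(L)$. Lemma \ref{lem-valuation} shows that $L$ is the completed algebraic closure of $\kappa((t))$. Thus $Z_z=\Spa(L^G)$, where $L^G$ is the completion of an algebraic extension of $\kappa((t^{1/p^\infty}))$ with residue field $\kappa$. A finite subextension has the form $\kappa((t'^{1/p^\infty}))$. Its pullback to $D_x$ is a punctured disc in $t'$, hence connected. It also has a section, because $f_x$ factors over $Z_z$. So the subextension is trivial and $Z_z=\Spd(\kappa)\times\Spd(K)$.

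It follows that the two pullbacks of $x$ to $\Spa(C)\times_{\Spd(\kappa)}\Spa(C)$ agree after base change to $\Spd(K)$, and hence agree. So $x$ descends to a map $\Spd(\kappa)\to Y$. It is injective because its base change $Z_z\to Z$ is.
\end{proof}

Conversely, $|f_x|$ is constant if $x$ factors over some $\Spd(\kappa)$. We call the points which are not discrete \emph{analytic}, and use both words also for the points of $|Z|$ above them.

\begin{corollary}\label{cor-discrete}
Let $z\in|Z|$ be discrete, of any rank, and let $\kappa$ be the field attached to its rank one generization. Then there is a valuation ring $\kappa^+$ with fraction field $\kappa$ such that
\[
Z_z=\Spa\big(\kappa((t^{1/p^\infty})),\kappa^++\m\big),
\]
where $\m$ is the ideal of topologically nilpotent elements. Whether $(x,c)$ lies in $Z_z$ does not depend on $c$, and neither does the value at $(x,c)$ of a function $w\in\kappa$.
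\end{corollary}
\begin{proof}
Let $z_0$ be the rank one generization. As $Z$ is separated, $Z_z$ is a subsheaf of the canonical compactification of $Z_{z_0}=\Spa(\kappa((t^{1/p^\infty})))$, cf.\ \cite[Section 18]{Sch}. It consists of the generizations of one point, which gives $\kappa^+$. Again by separatedness, $(x,c)\in Z(C,C^+)$ lies in $Z_z$ if and only if $x|_{\Spa(C)}$ is given by an embedding $\iota\colon\kappa\to C$ with $\iota(\kappa^+)\subseteq C^+$. The value of $w$ is then $\iota(w)$.
\end{proof}

We turn to analytic points. For $x\colon\Spa(C)\to Y$ and an integer $m\geq2$, an \emph{$m$-disc} is a subset $\{|t-c|\leq|c|^m\}$ of $D_x$, with $c\in C$ a pseudo-uniformizer.

\begin{lemma}\label{lem-shrink}
Let $I\subseteq D_x$ be a closed annulus, and let $U\subseteq Z$ be a quasi-compact open with $\emptyset\neq I\cap f_x^{-1}(U)\neq I$. For each $m$ there is a quasi-compact open $U'\subseteq U$ such that $f_x^{-1}(U')$ meets $I$ and contains no $m$-disc.
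\end{lemma}
\begin{proof}
As $I$ is connected, the quasi-compact open $I\cap f_x^{-1}(U)$ is not closed. So it contains a point $\eta$ of type 2 with a specialization $\xi\in I$ outside of it. Let $\Spa(\Omega,\Omega^+)\to I$ be a geometric point over $\xi$, and let $L\subseteq\Omega$ be the field of definition of its image in $Z$. Since $f_x(\xi)\neq f_x(\eta)$, there is some $w\in\calO_L\setminus\Omega^+$. Its residue class does not lie in $\widetilde C$. By (b) it extends to a section $w$ of $\calO^+/t^3$ on a quasi-compact separated \'etale neighborhood $V\to U$ of $\Spa(\Omega)\to U$. For $P\in\F_q[T]$ and $N\geq0$ we let $U'$ be the image of
\[
\big\{|P(w)-t^{1+1/p^N}|\leq|t|^2\big\}\subseteq V.
\]

We first choose $P$. The space $V\times_ZI$ is the perfection of a smooth rigid curve. The given lift of $\eta$ has an affinoid neighborhood $X$ with integral reduction, whose generic point it defines. By (c) we represent $w$ modulo $t^2$ by a function on $X$. Its reduction $\bar w$ is not constant, so it takes some value in $k$. Let $P$ be the minimal polynomial of this value. For every $N$, the reduction $P(\bar w)$ of $P(w)-t^{1+1/p^N}$ is neither zero nor a unit. As the spectral norm of $X$ is multiplicative, this function is not a unit. So it has a zero, and $f_x^{-1}(U')$ meets $I$.

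We now choose $N$. We are free to increase $m$. The spatial diamonds
\[
U^{(m)}:=\{(y,t,t')\in U\times\Spd(K)\mid |t'-t|\leq|t|^m\}
\]
have limit $U$ and two projections $p_1,p_2$ to $Z$. By (b), for large $m$ there is an isomorphism $p_1^*V\cong p_2^*V$ which respects $w$ modulo $t^3$. Fix such an $m$ and take $p^N>m$.

Assume that $f_x^{-1}(U')$ contains an $m$-disc $\Delta$ with center $c$. Then $V\times_Z\Delta$ is a finite disjoint union of copies of $\Delta$, and on the $i$-th copy $P(w)$ equals a constant $b_i\in C$ modulo $t^3$. On this copy the inequality defining $U'$ reads $|t^{1/p^N}-b_i/c|\leq|c|$. So $\Delta$ is covered by finitely many discs of radius $|c|^{p^N}<|c|^m$, which is impossible.
\end{proof}

\begin{proposition}\label{prop-analytic}
Each analytic geometric point $x\colon\Spa(C,C^+)\to Y$ factors over a quasi-pro-\'etale map $\Spa(L,L^+)\to Y$, with $L\subseteq C$ and $L^+=L\cap C^+$.
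\end{proposition}
\begin{proof}
Let $f\colon D\to Z$ be the map attached to $x|_{\Spa(C)}$. By Proposition \ref{prop-discrete} it is not constant, so we find $I$ and $U$ as in Lemma \ref{lem-shrink}. Applying the lemma repeatedly gives quasi-compact opens $U_2\supseteq U_3\supseteq\cdots$ such that $f^{-1}(U_m)$ meets $I$ and contains no $m$-disc. By compactness of the constructible topology, $\bigcap_m f^{-1}(U_m)$ is not empty. For a non-classical point of $D$ there is an $m$ such that each of its neighborhoods contains an $m$-disc. So the intersection consists of classical points. Let $c$ be one of them. Then $f^{-1}(f(c))$ consists of classical points.

Let $L$ be the field of definition of $(x,c)$. The map $\Spa(L,L^+)\to Z\to Y$ is separated and representable in locally spatial diamonds. By \cite[Proposition 13.6]{Sch}, such a map is quasi-pro-\'etale if its fibers over rank one geometric points are pro-\'etale. This can be checked after enlarging the field (\cite[Proposition 10.11]{Sch}), so we only need to consider
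\[
\Spa(L,L^+)\times_Y\Spa(C)=\Spa(L,L^+)\times_ZD.
\]
This is quasi-compact and quasi-pro-\'etale over $D$. The rank one points of its image lie in $f^{-1}(f(c))$, so the whole image consists of classical points. Its intersection with a closed annulus is therefore $\underline S\times\Spa(C)$ for a compact subset $S\subseteq C$. This is pro-\'etale over $\Spa(C)$, and the proposition follows.
\end{proof}

\section{The analytic locus}\label{sec-analytic}

In this section we prove Theorem \ref{intro-structure}. Let $\mathbb T:=\calO^{+,\times}$, acting on $Z$ by multiplication on $t$. For a subsheaf $U\subseteq Z$ and a rational number $\lambda>1$ we consider the following condition.
\begin{itemize}
\item[$(*)$] If $(x,c_1),(x,c_2)\in U(C,C^+)$ satisfy $|c_1|^\lambda\leq|c_2|$ and $|c_2|^\lambda\leq|c_1|$, then $|c_1|=|c_2|$.
\end{itemize}
Here and below, absolute values are taken in the value group of $C^+$.

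\begin{lemma}\label{lem-chart}
Each analytic point of $Y$ is in the image of a $\mathbb T$-stable quasi-compact open $U\subseteq Z$ which satisfies $(*)$ for some $\lambda$. For such a $U$ the quotient $Y':=U/\mathbb T$ is a spatial $v$-sheaf, and $Y'\to Y$ is separated and \'etale.
\end{lemma}
\begin{proof}
Take $x\colon\Spa(L,L^+)\to Y$ and $c\in L$ as in the proof of Proposition \ref{prop-analytic}. The points of $\Spa(L)\times_Y\Spa(L)$ form the group $H$ of continuous automorphisms of $L$ over $Y$. Each $g\in H$ raises the rank one norm $\|\cdot\|$ of $L$ to some power $s(g)>0$. As $\Spa(L)\to Z$ is quasi-compact, the set of $g$ with $\|c\|^2\leq\|gc\|\leq\|c\|^{1/2}$ is profinite, and $g\mapsto gc$ is continuous on it. Hence $s(H)\cap[\lambda^{-1},\lambda]=\{1\}$ for some $\lambda>1$, and the class of $c$ in $L^\times/(1+\m_L)$ has a finite orbit under $\ker(s)$. Let $\varpi\in L$ represent the product of this orbit, and set $z:=(x,\varpi)$.

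Then $Z_z$ satisfies $(*)$. Indeed, on rank one points we have $c_1=\iota(\varpi)$ and $c_2=\iota(g\varpi)$ for an embedding $\iota\colon L\to C$ and some $g\in H$. The inequalities force $s(g)=1$, so $c_2/c_1\in1+\m_C$. The pairs satisfying the two inequalities form a spatial diamond, in which $|c_1|=|c_2|$ is an open condition. So $(*)$ spreads to a quasi-compact open neighborhood of $z$. The saturation $U$ of this neighborhood under $\mathbb T$ is a quasi-compact open and still satisfies $(*)$.

The map $U\to Y'$ is a $\mathbb T$-torsor, so it is quasi-compact, open and surjective. Hence $Y'$ is qcqs and has a basis of quasi-compact opens, i.e., it is spatial. By $(*)$, the locus $|c_1|=|c_2|$ in $U\times_YU$ is open with open complement. So $Y'\to Y$ is separated.

By \cite[Proposition 10.11]{Sch} we may check \'etaleness after pullback to a strictly totally disconnected space $S$. A point of $U_S$ has a rational neighborhood $V\subseteq U_S$ on which $|b|^{r'}\leq|t|\leq|b|^{r}$, for a pseudo-uniformizer $b$ on $S$ and $r<r'\leq\lambda r$. Let $S_0\subseteq S$ be the image of $V$, a quasi-compact open. A rational subset of a ball which surjects onto a strictly totally disconnected base has a section, cf.\ \cite[Lemma 9.5]{Sch}. Let $t=a$ be such a section over $S_0$. By $(*)$ we have $|t|=|a|$ on $V$, so $\mathbb TV/\mathbb T\cong S_0$. Thus $U_S/\mathbb T\to S$ is a local isomorphism.
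\end{proof}

\begin{theorem}\label{thm-structure}
The analytic points define an open subsheaf $Y^\an\subseteq Y$. It is a diamond, and the $v$-sheaves $Y'$ of Lemma \ref{lem-chart} are spatial diamonds which form an \'etale cover of it. Moreover, $Y$ is a diamond if and only if $Y=Y^\an$.
\end{theorem}
\begin{proof}
If $x\colon\Spa(C)\to Y$ lifts to $Y'=U/\mathbb T$, then $f_x^{-1}(U)$ is not empty, and by $(*)$ it is not all of $D_x$. So the image of $Y'$ consists of analytic points, and $Y^\an$ is open. By Proposition \ref{prop-analytic} each point of $|Y'|$ is in the image of a quasi-pro-\'etale map from a perfectoid space. A spatial $v$-sheaf with this property is a spatial diamond, cf.\ \cite[Theorem 12.18]{Sch}. Then $Y^\an$ is a diamond, because it has an \'etale cover by diamonds (\cite[Proposition 11.6]{Sch}).

Conversely, let $Y$ be a diamond, with a quasi-pro-\'etale cover $X\to Y$ by a disjoint union of affinoid perfectoid spaces. If $\kappa$ is algebraically closed, then each map $\Spd(\kappa)\to Y$ lifts to $X$ by \cite[Proposition 2.1]{Ans}. But $\calO(\Spd(\kappa))=\kappa$ contains no topologically nilpotent unit. So there is no such map.
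\end{proof}

\section{Constructible sets and their traces}\label{sec-exit}

From now on $Y\to\Spd(\F_q)$ is compactifiable and locally of finite $\mathrm{dim.trg}$, so that compactly supported cohomology is defined, cf.\ \cite[Section 22]{Sch}. Let $A=(A_n)_n$ be a compatible system of complexes $A_n\in D_{\text{\'et}}(Y,\Z/\ell^n)$ which are universally locally acyclic over $\Spd(\F_q)$. Local systems on a cohomologically smooth $Y$ are examples. We use two properties of $A$, cf.\ \cite[Definition IV.2.1, Proposition IV.2.4, Corollary IV.2.25]{FS}.
\begin{itemize}
\item[(U1)] If $S$ is a spatial diamond over $K$ and $V\subseteq Z\times_KS$ is a quasi-compact open, then $R\pr_{S,!}(A_n|_V)$ is perfect-constructible on $S$.
\item[(U2)] The Verdier dual $\mathbb DA_1$ is overconvergent.
\end{itemize}

Let $\bar K$ be a completed algebraic closure of $K$, and fix a lift $\sigma\in\Gal(\bar K/K)$ of $F$. For a locally closed $V\subseteq|Z|$ we write $R\Gamma_c(V,A)$ for the compactly supported cohomology of $Z_{\bar K}$ with coefficients in the extension by zero of $A|_V$. By a \emph{constructible set} we mean a finite union of differences of quasi-compact opens of $Z$. By (U1),
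\[
\mu(V):=\Tr\big(\sigma\mid R\Gamma_c(V,A)\big)\in\Z_\ell
\]
is defined for locally closed constructible $V$. By excision it extends to a finitely additive function on all constructible sets.

For $z=(x,c)$ let $z^+\in|Z|$ be the image of the point of $D_x$ given by
\[
\Big|\sum a_\alpha t^\alpha\Big|=\max_\alpha|a_\alpha c^\alpha|\gamma^\alpha,
\]
where $\gamma<1$ is larger than all elements $<1$ in the value group of $C^+$. It does not depend on the representative of $z$. For $V\subseteq|Z|$ we set
\[
V^+:=\{z\in|Z|\mid z^+\in V\}.
\]
This commutes with Boolean operations and with pullback along maps $Y'\to Y$. For example, it turns $\{|a|\leq|t|\leq|b|\}$ into $\{|a|<|t|\leq|b|\}$. So it removes the points at which one leaves the set as $|t|$ decreases. We call a set of the second kind a \emph{half-open annulus}.

We write $V_x$ for the preimage of $V$ in the fiber of $D_x$ over the closed point of $\Spa(C,C^+)$. For a quasi-compact open $U\subseteq Z$ we consider the spatial diamond
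\[
R_U:=\{(y,t,t')\in U\times\Spd(K)\mid |t|^q\leq|t'|\leq|t|^{1/q}\}
\]
with its projections $p_1,p_2\colon R_U\to Z$. Then $U^\sim:=p_2(R_U)$ is a quasi-compact open, and it contains $U^+$.

\begin{lemma}\label{lem-plus}
If $V$ is constructible, then so is $V^+$. On each closed annulus, $V^+_x$ is a Boolean combination of sets $\{|t|\leq|b|\}$ with $b\in C^\times$.
\end{lemma}
\begin{proof}
Let $S\to Y$ be a map from an affinoid perfectoid space. On a closed annulus over $S$, the preimage of $V$ is a Boolean combination of sets $\{\max(|g|,|t|^N)\leq|h|\}$, with finite sums $g=\sum g_\alpha t^\alpha$ and $h=\sum h_\beta t^\beta$. Such a condition holds at $\xi^+$ if and only if some term $h_\beta t^\beta$ dominates $t^N$ and all $g_\alpha t^\alpha$ at $\xi$, strictly so for the terms of degree less than $\beta$. On any smaller closed annulus this is a constructible condition on $\xi$. For $S=\Spa(C,C^+)$ it has the stated form.

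Now let $S$ be an affinoid perfectoid cover of $U^\sim$, for a quasi-compact open $U\supseteq V$. The map $S\to Z$ factors over a closed annulus over $S$. So the preimage of $V^+$ in $S$ is constructible, and hence $V^+$ is constructible.
\end{proof}

\begin{lemma}\label{lem-vanishing}
Let $V\subseteq|Z|$ be locally closed. Assume that each $V_x$ is a finite union of half-open annuli, or is of the form $\{|a|<|t|\}$ with $a\neq0$. Then $R\Gamma_c(V,A)=0$.
\end{lemma}
\begin{proof}
It suffices to show that $B:=R\Gamma_c(V,A_1)$ vanishes. Let $\rho\colon Z_{\bar K}\to Y_k$ be the projection. The field $\bar K$ is the completed union of fields $k((t'^{1/p^\infty}))$ with $|t|=|t'|^e$. By base change, each stalk of $R\rho_!\F_{\ell,V}$ is the colimit of the compactly supported cohomologies of subsets of the $t'$-discs, and these subsets have the same shape as $V_x$. For a half-open annulus this cohomology is the cone of the map between two concentric closed discs. The trace identifies both terms with $\F_\ell(-1)[-2]$, so the cone is zero. The set $\{|a|<|t|\}$ is an increasing union of half-open annuli which are open in it. Hence $R\rho_!\F_{\ell,V}=0$.

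Let $h\colon\Spa(\bar K)\to\Spd(k)$ be the structure map. The projection formula, applied to both factorizations of $Z_{\bar K}\to\Spd(k)$, gives $B\otimes Rh_!\F_\ell=0$. The group $H^1_c$ of a punctured open disc is $\F_\ell$, generated by the boundary class of the origin. This class is preserved by pullback to the $t'$-discs. So $R^1h_!\F_\ell\neq0$, and $B=0$.
\end{proof}

\begin{proposition}\label{prop-analytic-trace}
If a constructible set $V$ consists of analytic points, then $\mu(V^+)=0$.
\end{proposition}
\begin{proof}
Let $g\colon Y'=U/\mathbb T\to Y$ and $\lambda$ be as in Lemma \ref{lem-chart}. A geometric point of $Y'$ is a point $x$ of $Y$ together with a value $\nu=|c|$ such that $(x,c)\in U$. For rational numbers $0<r<r'\leq\lambda r$ consider the quasi-compact open
\[
\Sigma_{r,r'}:=\{\nu^{r'}\leq|t|\leq\nu^r\}\subseteq Y'_K.
\]
By $(*)$ the \'etale map $\Sigma_{r,r'}\to Z$ is injective, so it is an open immersion. By additivity we may assume that $V=g(V')$ with $V'\subseteq\Sigma_{s,s'}$ and $r<s<s'<r'$. Then $V'^+\subseteq\Sigma:=\Sigma_{r,r'}$. Moreover $V^+=g(V'^+)$, because the pullback of $g$ to a geometric point is a local isomorphism. So we may replace $Y$ by the spatial diamond $Y'$, and assume that $V^+\subseteq\Sigma$. By Lemma \ref{lem-plus} each $V^+_x$ is now a finite union of half-open annuli.

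The set $V^+$ need not be locally closed, so we cut it along the spectral map $\rho\colon|\Sigma|\to|Y|$. Given $y\in|Y|$, choose a geometric point $x$ whose closed point is the only one mapping to $y$. Then $\Sigma_x\to\rho^{-1}(y)$ is surjective and generizations lift along it. As $V^+_x$ is locally closed, the constructible subset $V^+\cap\rho^{-1}(y)$ of $\rho^{-1}(y)$ is convex for the specialization order. So it equals $(U_1\setminus U_2)\cap\rho^{-1}(y)$ for quasi-compact opens $U_1,U_2\subseteq\Sigma$. By compactness of the constructible topology, $V^+$ and $U_1\setminus U_2$ agree over a constructible set containing $y$.

We get a finite partition of $|Y|$ into locally closed constructible sets $S_i$ such that each $V^+\cap\rho^{-1}(S_i)$ is locally closed. Lemma \ref{lem-vanishing} applies to each of these sets.
\end{proof}

\section{The trace formula}\label{sec-trace}

We keep the notation of Section \ref{sec-exit}. It remains to show that the discrete points with $\kappa\neq\F_q$ do not contribute. This needs two lemmas. By additivity, the statements about $\mu$ in both extend to constructible subsets of $V$.

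\begin{lemma}\label{lem-curve}
Let $V\subseteq Z$ be a quasi-compact open, and let $w\in(\calO^+/t)(V)$ be such that $w^q-w$ is a unit. Then $\mu(V)=0$.
\end{lemma}
\begin{proof}
Set $X:=\A^1_{\F_q}\setminus\A^1(\F_q)$. Let $\mathcal X$ be the corresponding open of the closed unit disc over $K$, with coordinate $s$. Consider the closed constructible set
\[
Q:=\{|w-s|<1\}\subseteq|V\times_K\mathcal X|.
\]
Locally on $V$ we can lift $w$ to a function, and then $Q$ is the complement of the unit circle in a closed unit disc over $V$. Restriction to the center gives $R\pr_{V,!}\Z_{\ell,Q}\cong\Z_\ell$. This is independent of the lift, as the lifts form a connected ball. Setting $\mathcal G_n:=R\pr_{\mathcal X,!}(A_n|_Q)$, we get a Galois equivariant isomorphism
\[
R\Gamma_c(V,A_n)\cong R\Gamma_c(\mathcal X_{\bar K},\mathcal G_n).
\]
By (U1) the complex $\mathcal G_n$ is perfect-constructible. For $a\in X(k)$ it is constant on the closed tube $\{|s-a|<1\}$, because over this tube $Q$ is the product with $\{|w-a|<1\}$.

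We may remove finitely many closed points from $X$, and their preimages from $V$. Indeed, over $\bar K$ such a preimage is a disjoint union of closed sets $\{|w-a|<1\}$, and $\sigma$ moves each $a$. So we may assume that $\mathcal G_1$, and hence each $\mathcal G_n$, has locally constant cohomology sheaves on $\mathcal X_{\bar K}$.

The stalk at $a$ of the direct image of a sheaf under specialization is its group of sections on the closed tube, cf.\ \cite[Theorem 3.5.8]{Hub}. So the finite local system $\mathcal H^i(\mathcal G_n)$ is trivial over an \'etale neighborhood of each $a\in X(k)$. It is therefore the pullback of a local system $\mathcal L^i_n$ on $X_k$, and both have the same compactly supported cohomology (\cite[Theorem 5.7.6]{Hub}). The action of $\sigma$ descends $\mathcal L^i:=\varprojlim_n\mathcal L^i_n$ to a lisse $\Z_\ell$-sheaf on $X$. Passing to the limit in the spectral sequences, whose terms are finite, we get
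\[
\mu(V)=\sum_i(-1)^i\Tr\big(F\mid R\Gamma_c(X_k,\mathcal L^i\otimes\Q_\ell)\big).
\]
This is zero by Grothendieck's trace formula \cite[Rapport, Th\'eor\`eme 3.2]{Del}, as $X(\F_q)=\emptyset$.
\end{proof}

\begin{lemma}\label{lem-boundary}
Let $V\subseteq Z$ be a quasi-compact open and $u\in(\calO^+/t)(V)$. For all small $\varepsilon\in\Z[1/p]_{>0}$ we have
\[
\mu\big(V\cap\{|t|^\varepsilon\leq|u|<1\}\big)=0.
\]
\end{lemma}
\begin{proof}
We work over $\bar K$. For $0\leq\varepsilon<1$ set $V_\varepsilon:=V\cap\{|t|^\varepsilon\leq|u|\}$. It suffices to show that $R\Gamma_c(V_0,A_1)\to R\Gamma_c(V_\varepsilon,A_1)$ is an isomorphism for small $\varepsilon$.

Let $S$ be the annulus $\{|t|^{1/p}\leq|s|\leq1\}$. Let $\mathcal H$ be the compactly supported direct image of $A_1$ along $\{|s|\leq|u|\}\to S$. It is perfect-constructible by (U1). A constructible set containing the rank two point $|s|=1^-$ contains $\{|t|^{\varepsilon_0}\leq|s|<1\}$ for some $\varepsilon_0>0$. So for a suitable $\varepsilon_0$ and all $0<\varepsilon'<\varepsilon\leq\varepsilon_0$, the complex $\mathcal H$ is locally constant on the connected annulus $\{|t|^\varepsilon\leq|s|\leq|t|^{\varepsilon'}\}$. There it receives a map from the constant complex $R\Gamma_c(V_{\varepsilon'},A_1)$. This map is an isomorphism at $s=t^{\varepsilon'}$, hence also at $s=t^\varepsilon$. Thus the system $R\Gamma_c(V_\varepsilon,A_1)$ is constant for $0<\varepsilon\leq\varepsilon_0$.

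The dual system is $R\Gamma(V_\varepsilon,\mathbb DA_1)$. As the cohomological dimensions are bounded, its colimit is $R\Gamma(V',\mathbb DA_1)$ with $V':=\bigcap_{\varepsilon>0}V_\varepsilon$, cf.\ \cite[Proposition 14.9]{Sch}. The quasi-compact open $j\colon V_0\to V'$ contains all rank one points. By (U2) the map $\mathbb DA_1\to Rj_*j^*\mathbb DA_1$ is thus an isomorphism on stalks. So the colimit is $R\Gamma(V_0,\mathbb DA_1)$, as desired.
\end{proof}

We regard $Y(\F_q)$ as a subset of $|Z|$, namely as the set of discrete points with $\kappa=\F_q$. As $\Spd(\kappa)\to Y$ is injective, these are the discrete points in the equalizer of $\varphi$ and the identity. This equalizer is closed since $Y$ is separated. By Theorem \ref{thm-structure} the set $Y(\F_q)$ is therefore closed in $|Z|$. It consists of rank one points, so it is locally profinite. Its compact open subsets are its intersections with constructible sets.

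\begin{proposition}\label{prop-support}
If a constructible set $V$ does not meet $Y(\F_q)$, then $\mu(V^+)=0$.
\end{proposition}
\begin{proof}
By additivity and compactness we may assume that $V$ lies in a small neighborhood $U$, still to be chosen, of a point $z\notin Y(\F_q)$. By Proposition \ref{prop-analytic-trace} we may assume that $z$ is discrete. Let $\kappa^+\subseteq\kappa$ be as in Corollary \ref{cor-discrete}. As $\kappa\neq\F_q$, there is some $w\in\kappa^+$ with $u:=w^q-w\neq0$. Extend $w$ to a section of $\calO^+/t$ on a quasi-compact open neighborhood $U_1$ of $z$. By Corollary \ref{cor-discrete} and (b), there is a quasi-compact open neighborhood $U$ of $z$ such that
\[
U^\sim\subseteq U_1,\qquad p_1^*w\equiv p_2^*w \bmod t^{1/q}\ \text{ on } R_U,\qquad |u|\geq|t|^{1/q^2}\ \text{ on } U.
\]
In particular $|p_1^*u|=|p_2^*u|$ on $R_U$.

For $V\subseteq U$ we cut $V^+\subseteq U_1$ into the three parts
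\[
|u|=1,\qquad |t|^\varepsilon\leq|u|<1,\qquad |u|<|t|^\varepsilon.
\]
The first has $\mu=0$ by Lemma \ref{lem-curve}. For small $\varepsilon$ the second has $\mu=0$ by Lemma \ref{lem-boundary}. For $z_1\in V^+$ the value $|u|$ is the same at $z_1$ and at $z_1^+$. So the third part is $V'^+$, with $V':=V\cap\{|u|<|t|^\varepsilon\}$.

By Proposition \ref{prop-analytic-trace} it remains to see that each point $(x,c)$ of $V'$ is analytic. At its rank one generization we have $\|u\|=\|c\|^\alpha$ with $\varepsilon\leq\alpha\leq1/q^2$. If it were discrete, then $(x,c^q)$ would define the same point of $|Z|$, and $u$ would have norm $\|c\|^{q\alpha}$ there. This contradicts $|p_1^*u|=|p_2^*u|$.
\end{proof}

\begin{definition}
For a compact open $B\subseteq Y(\F_q)$ choose a constructible set $N$ with $N\cap Y(\F_q)=B$, and set
\[
\tr_A(B):=\mu(N^+).
\]
\end{definition}

By Proposition \ref{prop-support} this is independent of $N$ and finitely additive. It is also independent of $\sigma$. Indeed, given $n$, there is a finite totally ramified extension $K'/K$ fixed by $\sigma$, such that all lifts of $F$ in $\Gal(\bar K/K')$ give the same value $\mu(N^+)$ modulo $\ell^n$. The operation $(-)^+$ commutes with pullback to $Y_{K'}$. Transporting along an isomorphism $K'\cong K$, we see that every lift of $F$ gives this value for $\tr_A(B)$ modulo $\ell^n$.

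\begin{theorem}\label{thm-trace}
The distribution $\tr_A$ is compatible with restriction to open subsheaves, and $\tr_{Rg_*A}=g_*\tr_A$ for proper maps $g$. If $Y$ is expanding, then $Y(\F_q)$ is compact, $R\Gamma_c(Y_k,A)$ is perfect, and
\[
\Tr\big(F\mid R\Gamma_c(Y_k,A)\big)=\tr_A\big(Y(\F_q)\big).
\]
\end{theorem}
\begin{proof}
The complex $Rg_*A$ is universally locally acyclic by \cite[Proposition IV.2.11]{FS}. Both compatibilities follow because $(-)^+$ commutes with pullback.

Let $U$ be as in Definition \ref{def-dynamics}. The points of $Y(\F_q)$ are fixed by $\varphi$, so they lie in $U$, and $Y(\F_q)$ is compact. The union
\[
O:=\bigcup_{n\geq0}\varphi^{-n}(U^\sim)
\]
is a quasi-compact open, as almost all of its terms lie in $U$. The absolute Frobenius acts trivially on $|Z|$, so $\varphi^{-1}$ sends the point $(x,c)$ to $(x,c^q)$. Hence $(x,c')\in O$ if and only if, after enlarging $(C,C^+)$, there is some $(x,c)\in U$ with $|c'|\leq|c|^{1/q}$. So membership in $O_x$ depends only on $|t|$, and is preserved when $|t|$ decreases. This gives $O\subseteq O^+$. Conversely, $(x,c)^+$ is a specialization of the Gauss point $|t|=|c|$, so $O^+\subseteq O$ by openness.

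Each $O_x$ is non-empty because $Y$ is expanding. By Lemma \ref{lem-plus}, the complement of $O_x=O^+_x$ is empty or of the form $\{|a|<|t|\}$. Lemma \ref{lem-vanishing} gives $R\Gamma_c(O,A)\cong R\Gamma_c(Z,A)$. By base change the right hand side is $R\Gamma_c(Y_k,A)$, with $\sigma$ acting as $F$. Here we use that $D_{\text{\'et}}(\Spd(k),\Z/\ell^n)=D(\Z/\ell^n)$, cf.\ \cite[Theorem V.1.1]{FS}. Its trace is thus $\mu(O)=\mu(O^+)=\tr_A(Y(\F_q))$.
\end{proof}

The theorem also computes local terms.

\begin{proposition}\label{prop-local}
Let $y\in Y(\F_q)$.
\begin{enumerate}
\item If $Y$ is expanding and $y$ is attracting, then $y$ is isolated in $Y(\F_q)$, the stalk $A_y$ is perfect, and $\tr_A(\{y\})=\Tr(F\mid A_y)$.
\item If $y$ is repelling with basin $W$, then $W(\F_q)=\{y\}$ and $\tr_A(\{y\})=\Tr(F\mid R\Gamma_c(W_k,A))$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $U$ be a neighborhood of $y$ as in Definition \ref{def-dynamics}.

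For (1) it suffices, by excision and Theorem \ref{thm-trace}, to see that $Y\setminus\{y\}$ is expanding. Let $U_0$ show that $Y$ is expanding, and choose a quasi-compact open $U_1\supseteq U_0\setminus U$ which does not contain $y$. Let $V$ be a quasi-compact open not containing $y$. As $y$ has rank one, it is not in the closure of $V$. So for $n\gg0$ we have $\varphi^n(U)\cap V=\emptyset$, and then $\varphi^{-n}(V)\subseteq U_0\setminus U\subseteq U_1$.

For (2) note that $W_K=\bigcup_{n\in\Z}\varphi^n(U^\sim)$. By Corollary \ref{cor-discrete}, each neighborhood $V$ of $y$ contains $V_1^\sim$ for a smaller neighborhood $V_1$. So $\varphi^{-n}(U^\sim)=(\varphi^{-n}U)^\sim\subseteq V$ for $n\gg0$. Thus $W$ is expanding and $y$ is its only rational point. Now apply Theorem \ref{thm-trace} to $W$.
\end{proof}

\begin{corollary}\label{cor-euler}
Let $Y$ be expanding. If $R\Gamma_c(Y_k,A)\otimes\Q_\ell$ has non-zero class in the Grothendieck group of representations of $F^\Z$, for example if its Euler characteristic is non-zero, then $Y$ has a point over a finite field. In particular, this class vanishes if $Y$ is a diamond.
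\end{corollary}
\begin{proof}
If $Y(\F_{q^n})=\emptyset$ for all $n\geq1$, then all $F^n$ have trace zero, by Theorem \ref{thm-trace} over $\F_{q^n}$. These traces determine the class. The last claim follows from Theorem \ref{thm-structure}.
\end{proof}

\section{Examples on the Fargues--Fontaine curve}\label{sec-examples}

Let $E$ be a non-archimedean local field with residue field $\F_q$ and uniformizer $\pi$. For moduli problems on the Fargues--Fontaine curve of $E$, the discrete points are computed by \cite[Theorem 1.1]{Ans}: over $\Spd(\kappa)$, with $\kappa$ algebraically closed, the functor $D\mapsto\mathcal E(D)$ from isocrystals to vector bundles is an equivalence.

\begin{corollary}
Let $D$ be an isocrystal over $k$, and let $Y$ be the $v$-sheaf over $\Spd(k)$ of subbundles of $\mathcal E(D)$ of rank $r$ and degree $d$. The subbundles $\mathcal E(D')$ in $Y$, for subisocrystals $D'\subseteq D$, form a closed subset whose complement is a diamond. The $v$-sheaf $Y$ is a diamond if and only if this subset is empty.
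\end{corollary}
\begin{proof}
By \cite[Theorem IV.4.2]{FS}, applied to a Grassmannian, $Y$ is an absolute diamond. A point over an algebraically closed $\kappa$ comes from a subisocrystal of $D_\kappa$. It is defined over $k$ by the Dieudonn\'e--Manin classification. Now apply Theorem \ref{thm-structure}.
\end{proof}

The diamond $\Div^d$ is proper and cohomologically smooth over $\Spd(\F_q)$, cf.\ \cite[Proposition II.2.6]{FS}. So Corollary \ref{cor-euler} applies to all local systems on it, for $d\geq1$. For $d=1$ one recovers the vanishing of the $\ell$-adic Euler characteristic of the Weil group of $E$. Thus this local Euler characteristic formula and Grothendieck's trace formula are two instances of Theorem \ref{intro-trace}.

Finally, the local terms cannot in general be replaced by traces on stalks.

\begin{proposition}
Let $Y:=\BC(\calO(-1)[1])$ be the $v$-sheaf $S\mapsto H^1(X_{E,S},\calO(-1))$. Then $Y(\F_q)=\{0\}$, this point is repelling, and $\tr_{\Z_\ell}(\{0\})=q$.
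\end{proposition}
\begin{proof}
By \cite[Proposition II.2.5]{FS} and its proof, $Y$ is a partially proper, cohomologically smooth absolute diamond. For an untilt $C^\sharp$ of $C=\bar K$ over $E$, there is an $E$-linear isomorphism $Y_C\cong(\A^1_{C^\sharp})^\diamond/\underline E$. As $Y$ is the cokernel of $\varphi-\pi^{-1}$ on a period sheaf, its Frobenius is multiplication by $\pi^{-1}$.

Let $\mathbb B_m$ be the closed disc of radius $|\pi|^m$. The quasi-compact opens $U_m:=\mathbb B_m/\underline{\pi^m\calO_E}$, for $m\in\Z$, exhaust $Y_C$ and form a basis of neighborhoods of $0$. They satisfy $\varphi^{-1}(U_m)=U_{m+1}$. So $0$ is repelling with basin $Y$.

As $\pi^m\calO_E$ is pro-$p$, pullback identifies $R\Gamma_c(U_m,\Z_\ell)$ with $R\Gamma_c(\mathbb B_m,\Z_\ell)=\Z_\ell(-1)[-2]$. Let $e_m$ correspond to a fixed generator of $\Z_\ell(-1)$. The preimage of $U_{m+1}$ in $\mathbb B_m$ consists of $q$ discs, so $e_{m+1}=qe_m$ in $H^2_c(U_m,\Z_\ell)$. Hence $R\Gamma_c(Y_k,\Z_\ell)$ is free of rank one and concentrated in degree $2$, and $Fe_m=\varphi^*e_m=e_{m+1}=qe_m$. We conclude by Proposition \ref{prop-local}.
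\end{proof}

\begin{thebibliography}{99}

\bibitem{Ans} J.~Ansch\"utz, \emph{$G$-bundles on the absolute Fargues--Fontaine curve}, arXiv:1606.01029.

\bibitem{Con} C.~Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series in Mathematics 38, Amer.\ Math.\ Soc., 1978.

\bibitem{Del} P.~Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Mathematics 569, Springer, 1977.

\bibitem{Far16} L.~Fargues, \emph{Geometrization of the local Langlands correspondence: an overview}, arXiv:1602.00999.

\bibitem{Far20} L.~Fargues, \emph{Simple connexit\'e des fibres d'une application d'Abel--Jacobi et corps de classes local}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 53 (2020).

\bibitem{FS} L.~Fargues, P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem{Fuj} K.~Fujiwara, \emph{Rigid geometry, Lefschetz--Verdier trace formula and Deligne's conjecture}, Invent.\ Math.\ 127 (1997).

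\bibitem{Gle} I.~Gleason, \emph{Stacks of $p$-adic shtukas and spatial kimberlites}, arXiv:2601.02741.

\bibitem{GIZ} I.~Gleason, A.~B.~Ivanov, F.~Zillinger, \emph{Meromorphic vector bundles on the Fargues--Fontaine curve}, arXiv:2307.00887.

\bibitem{Gut} A.~G\"uthge, \emph{Perfect-prismatic $F$-crystals and $p$-adic shtukas in families}, arXiv:2307.01108.

\bibitem{HKW} D.~Hansen, T.~Kaletha, J.~Weinstein, \emph{On the Kottwitz conjecture for local shtuka spaces}, Forum Math.\ Pi 10 (2022).

\bibitem{HL} E.~Hrushovski, F.~Loeser, \emph{Monodromy and the Lefschetz fixed point formula}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 48 (2015).

\bibitem{Hub} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects of Mathematics E30, Vieweg, 1996.

\bibitem{Kim} D.~Kim, \emph{Descending finite projective modules from a Novikov ring}, arXiv:2402.17852.

\bibitem{Mie} Y.~Mieda, \emph{Lefschetz trace formula for open adic spaces}, arXiv:1011.1720.

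\bibitem{PR} G.~Pappas, M.~Rapoport, \emph{$p$-adic shtukas and the theory of global and local Shimura varieties}, arXiv:2106.08270.

\bibitem{Sch} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\end{thebibliography}

\end{document}
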